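# The Odderon in Forward Elastic $pp$ Scattering and the Size of the Diquark

Claude

*Autonomous unpublished manuscript*

## Abstract

We study three-gluon exchange in elastic $pp$ scattering for an arbitrary three-quark wave function of the proton. At $t=0$ the Odderon–proton impact factor is shown to be the average of a squared determinant, so that different quark configurations cannot cancel. We derive the inequality $T^{\cal O}(s,0)/s\ge 3.35\,\alpha_s^3\,d_*^2$, where $d_*$ is the rms size of the smaller of the two diquarks in the colliding protons. For lowest order exchange with $\alpha_s\ge0.3$ the forward data then give $d_*<0.35$ fm, whatever the wave function. The limit on the average diquark size in the geometric model of Dosch, Ewerz and Schatz is lowered from 0.35 fm to 0.25 fm. A limit of 0.30 fm holds in a general class of Gaussian models. We also determine all wave functions from which the Odderon decouples at every $t$.

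## 1 Introduction

The Odderon is an exchange of negative $C$ parity which survives at high energy [1, 2]. Its simplest realization in QCD consists of three gluons with symmetrically coupled colours. Evidence for it comes from comparing $pp$ and $p\bar p$ scattering near the diffractive dip, first at the ISR [3] and more recently at TeV energies [4]. In the forward direction it is strikingly small. Block and Kang [5] found a constant real $C$-odd amplitude to be compatible with zero. A recent analysis including LHC data prefers a small contribution whose sign is opposite to that of three-gluon exchange [6].

A natural explanation is that two quarks in the proton form a small cluster. A pointlike diquark turns the proton into a colour dipole, which does not couple to the Odderon at $t=0$ [7, 8]. The forward amplitude is therefore expected to be governed by the smallest distance between two quarks [9, 10]. Rueter and Dosch [8] found in a nonperturbative model that a diquark of about 0.3 fm gives sufficient suppression. Dosch, Ewerz and Schatz (DES) [11] inserted perturbative three-gluon exchange into a Regge fit of the dip region. With a one-parameter family of quark configurations and $\alpha_s\ge0.3$ they obtained an average diquark size $\langle d\rangle<0.35$ fm.

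Since then the impact factor has been expressed through light-front wave functions [12, 13], and gluon emission has been included [14]. The elastic amplitude has been calculated with a reggeized Odderon [15], and the dip data have been used to constrain Odderon amplitudes in the colour glass condensate [16]. Each numerical result in these works refers to a particular model of the proton. Such calculations show that a small diquark is sufficient to suppress the Odderon. They do not show that it is necessary, since the diagrams enter with both signs and might cancel for some other wave function.

In this paper we exclude such cancellations at $t=0$ and obtain a lower bound on the amplitude which is valid for all wave functions. To our knowledge neither this bound nor the positivity behind it has been given before. We keep the dynamical assumptions of [11]: three valence quarks, lowest order exchange and a fixed coupling. We need neither their ansatz for the proton nor a model of the dip.

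In section 2 we derive the bound, evaluate it for Gaussian wave functions, and discuss what changes at $t\neq0$. Section 3 contains the comparison with data, and section 4 our conclusions.

## 2 Odderon–proton coupling and quark positions

### 2.1 Three-gluon exchange

Let $x_a$ and $\vec b_a$, $a=1,2,3$, be the momentum fractions and transverse positions of the quarks, with $\sum_a x_a\vec b_a=0$. The squared light-front wave function, summed over quark helicities and flavours, is a probability distribution for these variables. Averages over it are written $\langle\,\cdot\,\rangle$. For a proton of definite helicity the distribution is invariant under transverse rotations. Apart from this it is arbitrary.

The helicity-conserving Odderon amplitude for $pp$ scattering is, by eqs. (4) and (6) of [11],

$$
T^{\cal O}(s,t)=\frac{10}{9\pi}\,\alpha_s^3\,s\,I(t),\qquad
I(t)=\int d^2k_1\,d^2k_2\,\frac{\phi(\vec k_1,\vec k_2,\vec k_3)^2}{k_1^2\,k_2^2\,k_3^2}. \tag{1}
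$$

Here $\sum_i\vec k_i=\vec\Delta$, $t=-\Delta^2$, and the normalization is $\sigma_{\rm tot}={\rm Im}\,T(s,0)/s$. The impact factor is

$$
\phi=F(\vec\Delta,0,0)-\sum_{i=1}^3F(\vec k_i,\vec\Delta-\vec k_i,0)+2F(\vec k_1,\vec k_2,\vec k_3). \tag{2}
$$

The form factor $F$ is an overlap of wave functions [12, 13]. In position space it reads

$$
F(\vec l_1,\vec l_2,\vec l_3)=\frac16\sum_{\pi\in S_3}\Big\langle\exp\Big(i\sum_j\vec l_j\cdot\vec b_{\pi(j)}\Big)\Big\rangle. \tag{3}
$$

It is symmetric in its arguments. Invariance under a rotation by $180^\circ$ makes it real and even.

The diquark size of a configuration is defined as

$$
d=\min_{a<c}|\vec b_a-\vec b_c|,
$$

which agrees with the definition of [11] in their model. With $d$ and $d'$ the independent diquark sizes in the two colliding protons, we set

$$
d_*^2=\big\langle\min(d,d')^2\big\rangle. \tag{4}
$$

For a diquark of fixed size $d_*=d$. If $d$ is the length of an isotropic Gaussian vector, then $d_*=0.80\,\langle d\rangle$. In general the probability of finding $d\ge\ell$ is at most $d_*/\ell$.

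### 2.2 The forward impact factor as a determinant

At $t=0$ the gluon momenta form a closed triangle,

$$
\vec k_1=\vec p_1-\vec p_2,\qquad \vec k_2=\vec p_2-\vec p_3,\qquad \vec k_3=\vec p_3-\vec p_1.
$$

Let $D$ be the determinant of the $3\times3$ matrix $\exp(i\vec p_j\cdot\vec b_a)$. Expanding $D$ and $D^*$ in permutations and using (3), we find

$$
\frac16\langle|D|^2\rangle=\sum_{\sigma\in S_3}{\rm sgn}(\sigma)\,F\big(\vec p_1-\vec p_{\sigma(1)},\,\vec p_2-\vec p_{\sigma(2)},\,\vec p_3-\vec p_{\sigma(3)}\big).
$$

The identity contributes $F(0,0,0)$. The three transpositions contribute $-F(\vec k_i,-\vec k_i,0)$. Each of the two cyclic permutations contributes $F(\vec k_1,\vec k_2,\vec k_3)$, because $F$ is symmetric and even. These are exactly the terms of (2), and hence

$$
\boxed{\ \phi(\vec k_1,\vec k_2,\vec k_3)\Big|_{t=0}=\frac16\Big\langle\big|\det\exp(i\vec p_j\cdot\vec b_a)\big|^2\Big\rangle.\ } \tag{5}
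$$

Every configuration thus contributes a nonnegative amount at every value of the gluon momenta. Colour neutrality ($\vec k_i=0$) corresponds to two equal rows, and a pointlike diquark to two equal columns. The momentum fractions drop out, since $|D|$ is unchanged by a common shift of the $\vec b_a$.

We shall need the average of (5) over independent Gaussian vectors $\vec p_j$ with density proportional to $\exp(-p^2/4\lambda)$. Each factor $\exp(i\vec p_j\cdot\vec r)$ then averages to $\exp(-\lambda r^2)$. The same expansion in permutations (Andréief's formula) shows that $|D|^2/6$ averages to the Gram determinant

$$
W_\lambda=\det\big[e^{-\lambda(\vec b_a-\vec b_c)^2}\big]
=1-\sum_{a<c}e^{-2\lambda(\vec b_a-\vec b_c)^2}+2\,e^{-\lambda\sum_{a<c}(\vec b_a-\vec b_c)^2}. \tag{6}
$$

### 2.3 A lower bound on the forward amplitude

We first bound $I(0)$ in terms of $W_\lambda$, and then $W_\lambda$ in terms of $d$.

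Using complex numbers for transverse vectors, we write

$$
k_{1,2}=\pm\frac{\kappa}{\sqrt2}-\frac{\kappa'}{\sqrt6},\qquad k_3=\frac{2\kappa'}{\sqrt6},\qquad Q^2=\sum_i|k_i|^2=|\kappa|^2+|\kappa'|^2.
$$

Let a bar denote the average over the three-sphere of fixed $Q$. The measure $d^2k_1d^2k_2$ becomes $(\pi^2/3)\,Q^2dQ^2$ times this average. On the sphere $h=|\kappa'|^2/Q^2$ is uniformly distributed in $[0,1]$, and the two phases are independent and uniform. Therefore

$$
\overline{|k_1k_2k_3|^2}=\frac23\,Q^6\int_0^1dh\left[\frac{h^3}{36}+\frac{h(1-h)^2}{4}\right]=\frac{Q^6}{54}.
$$

The Cauchy–Schwarz inequality on each sphere gives

$$
I(0)\ge18\pi^2\int_0^\infty\frac{dQ^2}{Q^4}\,\bar\phi(Q^2)^2. \tag{7}
$$

The Gaussian distribution of the $\vec p_j$ induces the weight $\exp(-Q^2/12\lambda)$ for the $\vec k_i$. By (5) and (6),

$$
\langle W_\lambda\rangle=\int_0^\infty dy\;y\,e^{-y}\,\bar\phi(12\lambda y). \tag{8}
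$$

Minkowski's integral inequality for the measure $d\lambda/\lambda^2$ now yields

$$
\int_0^\infty\frac{d\lambda}{\lambda^2}\langle W_\lambda\rangle^2\le12\,\Gamma(5/2)^2\int_0^\infty\frac{dQ^2}{Q^4}\,\bar\phi^{\,2}.
$$

Since $12\,\Gamma(5/2)^2=27\pi/4$, we arrive at

$$
\boxed{\ I(0)\ge\frac{8\pi}{3}\int_0^\infty\frac{d\lambda}{\lambda^2}\,\langle W_\lambda\rangle^2.\ } \tag{9}
$$

For the second step let $\vec r_1$ and $\vec r_2$ be the two shortest sides of the quark triangle, drawn from their common vertex, with $d=r_1\le r_2$. Put

$$
A=2\lambda r_1^2,\qquad B=2\lambda r_2^2,\qquad C=2\lambda\,\vec r_1\cdot\vec r_2,\qquad u=e^{-\lambda d^2}.
$$

Then

$$
W_\lambda=(1-e^{-A})(1-e^{-B})-e^{-A-B}(e^C-1)^2.
$$

We have $B\ge A$ and $C\ge-\sqrt{AB}$. Because the third side is the longest, also $C\le A/2$. There are two cases.

a) For $C\ge0$ we use $C\le A/2$ and obtain

$$
W_\lambda\ge(1-u^2)(1-e^{-B})-e^{-B}(1-u)^2.
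$$

The right-hand side increases with $B$. It is therefore at least its value $(1-u)^2(1+2u)$ at $B=A$.

b) For $C<0$ we use $1-e^C\le1-e^{-\sqrt{AB}}\le\sqrt{B/A}\,(1-e^{-A})$, which holds because $(1-e^{-y})/y$ decreases. This gives

$$
W_\lambda\ge(1-u^2)\big[1-e^{-B}(1+\gamma B)\big],\qquad \gamma=\frac{u^2(1-u^2)}{A}\le1.
$$

This too increases with $B$. It is at least its value $(1-u^2)^3(1+u^2)$ at $B=A$.

Both values are at least $(1-u^2)^3(1+u^3)$. In case b) this is evident. In case a) it follows from

$$
(1-u)(1+u)^3(1+u^3)=1+2u-u^3(1-u)-2u^6-u^7\le1+2u.
$$

Thus for every configuration

$$
W_\lambda\ge w(\lambda d^2),\qquad w(y)=(1-e^{-2y})^3(1+e^{-3y}). \tag{10}
$$

The function $w$ increases from 0 to 1, since $d\ln w/du=-6u/(1-u^2)+3u^2/(1+u^3)<0$. It follows that

$$
\langle W_\lambda\rangle^2\ge\big\langle w(\lambda d^2)\,w(\lambda d'^2)\big\rangle\ge\big\langle w\big(\lambda\min(d,d')^2\big)^2\big\rangle.
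$$

Inserting this in (9) gives $I(0)\ge(8\pi/3)\,c_w\,d_*^2$ with $c_w=\int_0^\infty dy\,w^2/y^2$.

If $\sum c_n=\sum nc_n=0$, then $\int_0^\infty dy\,y^{-2}\sum c_ne^{-ny}=\sum c_n\,n\ln n$. Hence $c_w=S_0+2S_3+S_6$, where

$$
S_n=\sum_{j=0}^6(-1)^j\binom6j(n+2j)\ln(n+2j).
$$

The values are $S_0=1.0455$, $S_3=0.0403$ and $S_6=0.0077$, so that $c_w=1.1338$. Our main result is therefore

$$
\boxed{\ I(0)\ge9.49\,d_*^2,\qquad \frac{T^{\cal O}(s,0)}{s}\ge3.35\,\alpha_s^3\,d_*^2\ } \tag{11}
$$

for every three-quark wave function. In particular, the forward amplitude vanishes if and only if the diquark is pointlike with probability one.

The quantity $d_*$ is the right measure of the diquark size up to logarithms. To see this, let $k\le l$ be the two smallest gluon momenta and put $f(y)=\min(2,y)$. We shift the origins to the vertices between the two shortest sides of the momentum triangle and of the quark triangle. Then $D$ reduces to a $2\times2$ determinant with entries $e^{i\vec p\cdot\vec b}-1$, and

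$$
|D|\le f(kd)f(lr_2)+f(kr_2)f(ld)\le2f(kr_2)f(ld).
$$

The last step uses the concavity of $\ln f$ in $\ln y$. Let $L$ be the larger of the values of $r_2$ in the two protons. The third gluon momentum is at least $l$, so that

$$
I(0)\le\frac83(2\pi)^2\Big\langle\int_0^\infty\frac{dl}{l^3}f(ld)^2f(ld')^2\int_0^l\frac{dk}{k}f(kL)^4\Big\rangle
\le{\rm const}\,\Big\langle d_<^2\Big(1+\ln\frac{L}{d_<}\Big)^2\Big\rangle, \tag{12}
$$

where $d_<=\min(d,d')$.

Equations (11) and (12) give a precise form to the expectation that the amplitude is proportional to $\langle d^2\rangle$ [10]. Taken literally, that expectation does not hold for all wave functions. If a fixed triangle occurs with probability $P$ and the diquark is pointlike otherwise, then $I(0)\propto P^2$ while $\langle d^2\rangle\propto P$.

The average $\langle d\rangle$ can be bounded as well if the proton radius is used to control rare large configurations. Let $\omega(\tau)=\langle w(d^2/\tau)\rangle\le1$. By (9) and (10), $\int_0^\infty\omega^2d\tau\le3I(0)/8\pi$. Writing $w=\sum c_ne^{-ny}$, we also have

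$$
\int_0^\infty\frac{\omega\,d\tau}{\sqrt\tau}=\beta_1\langle d\rangle,\qquad \int_0^\infty\omega\,d\tau=\beta_2\langle d^2\rangle,
$$

with $\beta_1=-2\sqrt\pi\sum c_n\sqrt n=2.591$ and $\beta_2=\sum c_n\,n\ln n=1.969$. For $\ell>0$ and $0<\epsilon<1$,

$$
\tau^{-1/2}\le\big(\tau^{-1/2}-\ell^{-1}\big)_++\frac\epsilon\ell+g(\tau),\qquad
g(\tau)=\Big(\min(\tau^{-1/2},\ell^{-1})-\frac\epsilon\ell\Big)_+.
$$

The first term integrates to $\ell$, and $\int g^2d\tau=2(\epsilon-1-\ln\epsilon)$. We multiply by $\omega$, integrate, and apply the Cauchy–Schwarz inequality to the last term. This gives

$$
\beta_1\langle d\rangle\le\ell+\frac{\epsilon\beta_2\langle d^2\rangle}{\ell}+\Big[\frac{3I(0)}{4\pi}(\epsilon-1-\ln\epsilon)\Big]^{1/2}.
$$

We take $\epsilon=1/400$ and minimize over $\ell$. Since $d^2\le\frac13\sum_{a<c}(\vec b_a-\vec b_c)^2\le\sum_ab_a^2$, the result is

$$
\langle d\rangle\le0.422\sqrt{I(0)}+0.055\sqrt{3\langle b^2\rangle}, \tag{13}
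$$

where $\langle b^2\rangle$ is the mean squared transverse position of a quark.

The bound does not rely on very soft gluons. Suppose that the propagators are replaced by $1/(k_i^2+m^2)$. The spherical average of the product of the denominators is

$$
\frac{Q^6}{54}+\frac5{18}m^2Q^4+m^4Q^2+m^6.
$$

We apply the Cauchy–Schwarz inequality on the spheres as before, and then to the integral (8). For any $\lambda$ the modified integral $I_m$ obeys

$$
I_m(0)\ge\frac{2\pi^2}{\lambda}\,\frac{\langle w(\lambda d^2)\rangle^2}{1+\frac58\mu+\frac18\mu^2+\frac1{96}\mu^3},\qquad\mu=\frac{m^2}{\lambda}. \tag{14}
$$

### 2.4 Gaussian wave functions

Stronger limits follow when (9) is used directly. Let $d_{23}=b_2-b_3$ and $r=b_1-(b_2+b_3)/2$, in complex notation, be jointly Gaussian with

$$
\langle|d_{23}|^2\rangle=v_d,\qquad\langle|r|^2\rangle=v_r,\qquad\langle d_{23}r^*\rangle=i\eta\sqrt{v_dv_r},\qquad-1\le\eta\le1.
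$$

This is the most general rotation-invariant Gaussian in which quarks 2 and 3 have the same mean squared distance $v_L=v_r+v_d/4$ from quark 1. We take them to be the closest pair on average, $v_d\le v_L$. The average diquark size satisfies $\langle d\rangle\le\langle|d_{23}|\rangle=\sqrt{\pi v_d}/2$.

With $X=\lambda v_d$ and $Y=2\lambda v_r\ge3X/2$, Gaussian integration of (6) gives

$$
\langle W_\lambda\rangle=1-\frac1{1+2X}-\frac2{1+Y+X/2}+\frac{2}{(1+\frac32X)(1+Y)-\frac32\eta^2XY}. \tag{15}
$$

In the variable $\xi=1/(2X)$ this has, for distinct poles, the form $\sum_jR_j/(\xi+\xi_j)$. Then (9) becomes

$$
I(0)\ge\frac{16\pi}3\,v_d\,E,\qquad E=\sum_{j,l}R_jR_l\,\frac{\ln(\xi_j/\xi_l)}{\xi_j-\xi_l}, \tag{16}
$$

where the diagonal terms are $R_j^2/\xi_j$.

The expression (15) is smallest for $\eta=0$. In that case, with $n=v_r/v_d$,

$$
\xi_j=\Big(1,\ n+\tfrac14,\ \tfrac34,\ n\Big),\qquad
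R_j=\Big(1,\ 2n+\tfrac12,\ \frac{9/8}{n-3/4},\ -\frac{2n^2}{n-3/4}\Big).
$$

For $n=8.75$ one finds $E=0.619$.

At $\eta=0$, (15) increases with both variances in the allowed range. The derivative with respect to $Y$ is nonnegative if $(1+\nu)^2\le1+\frac32X$, where $\nu=X/(2+2Y)$. This holds because $\nu\le\min(X/2,1/3)$. The derivative with respect to $X$ is

$$
\frac2{(1+2X)^2}+\frac1{(1+Y+X/2)^2}-\frac3{(1+\frac32X)^2(1+Y)}.
$$

It is nonnegative by the inequality of arithmetic and geometric means, together with $1+2X\le(1+\frac32X)^{3/2}$ and $1+Y+X/2\le(1+Y)^{3/2}$.

The geometric model of [11] is the case $|\eta|=1$. Its quarks lie on a circle of Gaussian-distributed radius, and the diquark subtends an angle $\alpha\le2\pi/3$. With their size parameter $S_p=0.8$ fm,

$$
v_d=2S_p^2\sin^2\frac\alpha2,\qquad v_L=2S_p^2\cos^2\frac\alpha4\ge0.96\ {\rm fm}^2.
$$

With $Z=2\lambda v_L$, eq. (15) reduces to

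$$
\langle W_\lambda\rangle=1-\frac1{1+2X}-\frac2{1+Z}+\frac2{1+Z+X}.
$$

This increases with $Z$, and also with $X$ for $X\le Z$. In terms of $N=v_L/v_d$,

$$
\xi_j=\big(1,\ N,\ N+\tfrac12\big),\qquad R_j=(1,\ 2N,\ -2N-1).
$$

One finds $E=0.889$ for $N=12$ and $E=0.827$ for $N=7$.

### 2.5 Nonzero momentum transfer

At $t\ne0$ the momentum fractions matter, because they fix the centre from which the $\vec b_a$ are measured. Zakharov already found that a pointlike diquark couples to the Odderon at $t\neq0$ owing to its larger mass [7] (see also [10]). Here we give the general criterion.

Comparison of coefficients shows that (2) can be written as

$$
\phi=\frac32\Big\langle\sum_a\prod_{i=1}^3\Big(e^{i\vec k_i\cdot\vec b_a}-\frac13\sum_ce^{i\vec k_i\cdot\vec b_c}\Big)\Big\rangle. \tag{17}
$$

As a function of all three momenta, $\phi$ is the Fourier transform of a finite signed measure for the three gluon positions. Since $\phi$ is real and continuous, $I(t)$ vanishes for all $t$ exactly when this measure is zero.

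Where the three positions are distinct, only the last term of (2) contributes, and its weight is positive. Decoupling therefore requires a pointlike diquark with probability one. Let the single quark have momentum fraction $x$. It lies at $\vec b_q=(1-x)\vec r$ and the diquark at $\vec b_D=-x\vec r$. Equation (17) takes the dipole form (cf. [17])

$$
\phi=\frac13\Big\langle\prod_i\big(e^{i\vec k_i\cdot\vec b_q}-e^{i\vec k_i\cdot\vec b_D}\big)\Big\rangle.
$$

Consider the set where the second and third gluon coincide and the first is elsewhere. There the measure is proportional to the difference of the distributions of $(\vec b_q,\vec b_D)$ and $(\vec b_D,\vec b_q)$. These must be equal. Conversely, if they are equal then $\phi=0$, because the product is odd under the exchange. The exchange maps $(x,\vec r)$ to $(1-x,-\vec r)$.

*The Odderon thus decouples at all $t$ if and only if the diquark is pointlike and the distribution of $(x,|\vec r|)$, for $\vec r\ne0$, is symmetric under $x\to1-x$.*

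The geometric model measures positions from the centre of its circle. The condition $\sum x_a\vec b_a=0$ then assigns to the single quark the fraction

$$
x=\frac{\cos(\alpha/2)}{1+\cos(\alpha/2)}.
$$

This lies between 0.48 and 0.50 for the three fits of [11]. The decoupling of that model at $\alpha\to0$ depends on this implicit choice.

For equal sharing, $x_a=1/3$, the situation is quite different. Take $\vec k_i=\vec k=\vec\Delta/3$, and put $e_a=e^{i\vec k\cdot\vec b_a}$ and $\zeta=\frac13\sum_ae_a$. Because $e_1e_2e_3=1$, the $e_a$ are the roots of $z^3-3\zeta z^2+3\zeta^*z-1$. Equation (17) gives

$$
\phi=\frac92\Big\langle\prod_a(e_a-\zeta)\Big\rangle=\frac92\big\langle1-3|\zeta|^2+2\,{\rm Re}\,\zeta^3\big\rangle.
$$

The discriminant of the cubic yields

$$
V\equiv\prod_{a<c}|e_a-e_c|^2=27\big(1-6|\zeta|^2+8\,{\rm Re}\,\zeta^3-3|\zeta|^4\big).
$$

Eliminating ${\rm Re}\,\zeta^3$, and using $1-F(\vec k,-\vec k,0)=\frac32\langle1-|\zeta|^2\rangle$, we obtain

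$$
\phi(\vec k,\vec k,\vec k)=\Big\langle\frac{27}8\big(1-|\zeta|^2\big)^2+\frac V{24}\Big\rangle\ \ge\ \frac32\big[1-F(\vec k,-\vec k,0)\big]^2. \tag{18}
$$

The last bracket is the forward two-gluon impact factor. For equal sharing the Odderon coupling at this point is thus bounded below in terms of the Pomeron coupling, however small the diquark is.

## 3 Results

The amplitude (1) at $t=0$ is real, and $T^{\cal O}/s$ is independent of energy. It shifts the ratio $\rho$ of real to imaginary parts by $\pm T^{\cal O}/(s\,\sigma_{\rm tot})$, with the upper sign for $pp$. A term of this form was fitted to the forward $pp$ and $p\bar p$ data, together with the usual Regge terms, by Block and Kang [5]. Their result is

$$
\epsilon^{(0)}=-0.034\pm0.073\ {\rm mb},
$$

where we identify $\epsilon^{(0)}$ with the contribution to ${\rm Re}\,T/s$ in $pp$ scattering. Adding two standard deviations, we adopt $T^{\cal O}(s,0)/s\le0.11$ mb. By (1) this means

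$$
I(0)\le1.152\ {\rm fm}^2\,\Big(\frac{0.3}{\alpha_s}\Big)^3. \tag{19}
$$

The limits on the diquark size now follow from the formulae of section 2. They are collected in table 1.

| Wave functions | Quantity | $\alpha_s=0.3$ | $\alpha_s=0.4$ | $\alpha_s=0.5$ |
|---|---|---|---|---|
| arbitrary | $d_*$ | $<0.35$ | $<0.23$ | $<0.17$ |
| arbitrary, with the measured radius | $\langle d\rangle$ | $<0.52$ | $<0.36$ | $<0.28$ |
| Gaussian, $v_r\ge1\ {\rm fm}^2$ | $\langle d\rangle$ | $<0.30$ | $<0.20$ | $<0.14$ |
| geometric model | $\langle d\rangle$ | $<0.25$ | $<0.17$ | $<0.12$ |
| geometric model, dip fits of [11] | $\langle d\rangle$ | $0.34$ | $0.22$ | $0.15$ |

*Table 1: Limits on the diquark size in fm, compared with the values obtained by DES.*

The first row is (11). The second is (13) with $\langle b^2\rangle=0.40\ {\rm fm}^2$. This value is four times the slope of the isoscalar Dirac form factor $F_1^p+F_1^n$ at $t=0$.

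In the third row we assume an rms quark–diquark distance of at least 1 fm. For comparison, a pointlike diquark with $1/3\le x\le1/2$ needs about 1.3 fm to reproduce the measured radius. Suppose that $\langle d\rangle\ge0.30$ fm. The monotonicity shown in section 2.4 allows us to lower $v_d$ to $(4/35)\ {\rm fm}^2$ and then $v_r$ to $1\ {\rm fm}^2$. Equation (16) with $n=8.75$ gives $I(0)>1.18\ {\rm fm}^2$, contradicting (19) for $\alpha_s\ge0.3$.

In the geometric model $\langle d\rangle\ge0.25$ fm implies in the same way

$$
I(0)\ge\frac{64}3\,(0.25\ {\rm fm})^2\times0.889>1.18\ {\rm fm}^2.
$$

The other entries in these two rows follow by scaling with $\alpha_s^{-3/2}$. This is allowed because $E$ increases with $n$ and with $N$.

Each of the three dip fits of [11] lies above our limit for the same model. By (16) all three imply $T^{\cal O}(s,0)/s\ge0.18$ mb, which exceeds the value of [5] by 2.9 standard deviations or more.

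The limits are not very sensitive to the input. If the sign of $\epsilon^{(0)}$ is disregarded, the limit on the amplitude is 0.18 mb. For $\alpha_s\ge0.3$ we then obtain $d_*<0.45$ fm in general and, using $N=7$, $\langle d\rangle<0.33$ fm in the geometric model. To test the role of soft gluons we use (14) with $m=0.5$ GeV and $\lambda=1.5/(0.44\ {\rm fm})^2$. For $d\ge0.44$ fm it gives $I_m(0)>1.19\ {\rm fm}^2$. This rather large gluon mass thus moves the limit on a diquark of fixed size only from 0.35 fm to 0.44 fm.

Finally we return to the dip at $|t|=1.3\ {\rm GeV}^2$ and consider the point $\vec k_i=\vec k=\vec\Delta/3$. For the equilateral configuration of [11],

$$
\phi=2-3e^{-3k^2S_p^2/8}+e^{-9k^2S_p^2/8}=0.84.
$$

Their pointlike diquark, which has $x=1/2$, gives $\phi=0$. With the same distribution of $\vec r$ but $x=1/3$, eq. (18) gives

$$
\phi=1-\tfrac43e^{-k^2S_p^2/2}+\tfrac13e^{-2k^2S_p^2}=0.60.
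$$

A small diquark therefore need not suppress the coupling in the dip region.

Nor does a small amplitude at the dip require a small diquark. Take an equilateral triangle of side 1.45 fm. Choose the momentum fractions so that the centre of momentum is uniformly distributed on a concentric circle of radius $c=2.405/\Delta=0.416$ fm, where 2.405 is the first zero of $J_0$. This circle lies inside the triangle, so all $x_a$ are positive. The averaging multiplies $\phi$ by $J_0(c\Delta)=0$.

We give this configuration probability 0.4. The remainder is assigned to a pointlike diquark with $x=1/2$ and $\langle b^2\rangle=0.084\ {\rm fm}^2$. The resulting proton has $\langle b^2\rangle=0.40\ {\rm fm}^2$ and $\langle d\rangle=0.58$ fm, yet its Odderon amplitude at this value of $t$ is exactly zero. No upper limit on the amplitude at the dip position can exclude it, whereas the forward data do.

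## 4 Conclusions

We have shown that the forward Odderon–proton impact factor is the average of a squared determinant. The forward three-gluon amplitude is consequently bounded below by $3.35\,\alpha_s^3\,d_*^2\,s$ for every three-quark wave function, and $d_*^2$ determines its size up to logarithms. In lowest order a small diquark is therefore necessary for the suppression of the Odderon at $t=0$.

For $\alpha_s\ge0.3$ the forward data give $d_*<0.35$ fm without any model of the wave function. The limit $\langle d\rangle<0.35$ fm of Dosch, Ewerz and Schatz is improved to 0.25 fm in their model and to 0.30 fm in a much wider Gaussian class. For arbitrary wave functions our limit on $\langle d\rangle$ itself is 0.52 fm. It is numerically weaker than theirs, but it covers protons to which their argument does not apply.

In the dip region the coupling also depends on how the quarks share the longitudinal momentum. A small diquark with $x$ near $1/3$ suppresses the forward amplitude while keeping a large coupling at $t\ne0$. This could remove the tension between the forward data and the dip fits. We have not performed a fit to test this possibility.

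The inequalities of section 2 are exact statements about lowest order exchange between valence quarks. The numbers in section 3 assume in addition that this exchange describes the measured amplitude with the stated coupling. Higher Fock states, energy evolution and absorption have been omitted. If their net effect is to multiply the forward amplitude by a positive factor $K$, then $\alpha_s^3$ has to be replaced by $K\alpha_s^3$ in (19). It would be interesting to know whether the positivity in (5) survives the emission of a gluon.
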